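\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dy}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}[1]{\frac{\mathrm{d}{#1}}{\mathrm{d}t}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\gb}{\nabla}
\newcommand{\ilapl}{\Delta^{-1}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\xb}{{\boldsymbol{x}}}
\newcommand{\zb}{{\boldsymbol{z}}}
\newcommand{\hb}{{\boldsymbol{h}}}
\newcommand{\vb}{{\boldsymbol{v}}}
\newcommand{\ub}{{\boldsymbol{u}}}
\newcommand{\Vb}{{\boldsymbol{V}}}
\newcommand{\kb}{{\boldsymbol{k}}}
\newcommand{\jb}{{\boldsymbol{j}}}
\newcommand{\mb}{{\boldsymbol{m}}}
\newcommand{\nb}{{\boldsymbol{n}}}
\newcommand{\cb}{{\boldsymbol{c}}}
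\newcommand{\eb}{{\boldsymbol{e}}}
\newcommand{\w}{\omega}
\newcommand{\Dom}{\mathscr{M}}
\newcommand{\Attr}{\mathcal{A}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Gz}{\bar{\mathcal{G}}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Bx}{\mathcal{B}}
\newcommand{\Mx}{\mathsf{M}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title[Dimension and collapse of the $\beta$-plane attractor]%
{Navier--Stokes attractors on the $\beta$-plane:\\
dispersion, dimension and collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the global attractor of the 2d Navier--Stokes equations on the periodic $\beta$-plane depends on $\beta$ and on the Grashof number $\Gr$, for any steady square-integrable forcing.
Its fractal dimension is at most $c_\delta\,\Gr^\delta(\Gr\beta^{-1/4}+\Gr^{4/7})$ for every $\delta>0$, and it is a single point once $\beta\ge c\,\Gr^2\log\Gr$.
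For forcing with no zonal part, it is a point once $\beta\ge c\,(\Gr\log\Gr)^{3/2}$, and the exponent $3/2$ is optimal.
Below this threshold, we determine the largest possible Lyapunov dimension for such forcing up to a factor $\Gr^{1/18+\delta}$.
The main tool is a Morawetz estimate that brings the dispersion of Rossby waves into the trace formula.
\end{abstract}

\maketitle


\section{Introduction}\label{s:intro}

A Coriolis parameter that varies with latitude supports Rossby waves, and these waves inhibit two-dimensional turbulence \cite{rhines}.
A forced flow on the $\beta$-plane should therefore lose degrees of freedom as $\beta$ grows.
One would like to know how many remain at a given $\beta$ and Grashof number $\Gr$, and at what $\beta$ the last of them disappears.

Al-Jaboori and Wirosoetisno \cite{aw} showed that, for smooth forcing, the global attractor $\Attr$ is a point when $\beta$ is large enough.
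Miyajima and Wirosoetisno \cite{mw} then bounded the numbers of determining modes and nodes in terms of $\beta$.
They left open both the dimension of $\Attr$ and the optimality of such bounds.
The obstacle for the dimension is that the Coriolis term is antisymmetric, so it drops out of the trace formula of \cite{cft}.
The strongest results known to us are those of Farhat, Kumar and Martinez \cite{fkm}.
For smooth forcing, they estimate the dimension when $\beta\gtrsim\Gr^{5/2}$ and obtain collapse when $\beta\gtrsim\Gr^{9/2}$, up to a logarithm.
They too ask whether their estimates are sharp.

We show here that the whole transition takes place at much slower rotation.
The attractor is already a point when $\beta\gtrsim\Gr^2\log\Gr$, and hence throughout the range treated in \cite{fkm}.
If the zonal forcing is weak or absent, the threshold is $\Gr^{3/2}$ up to a logarithm.
We also prove a dimension bound that has a smaller exponent than the classical $\Gr^{2/3}$ for $\beta=\Gr^b$ with any $b>4/3$, which includes a range where the dimension really can be large.
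No derivatives of the velocity forcing enter any of these results.

For the dimension bound, we regard the projection onto an evolving tangent space as the wave function of a pair of Rossby waves.
Volumes grow only while the two waves overlap, and waves with different group velocities separate.
We quantify this with a positive commutator, in the spirit of interaction Morawetz estimates \cite{ckstt}, the commutator approach to velocity averaging \cite{jlt} and smoothing estimates for density matrices \cite{chp}.
The time derivative of the projection was used earlier in \cite{fkm}, to integrate the zonal part of the trace by parts.

Two gaps remain.
Our upper and lower exponents for the dimension differ when $\Gr\ll\beta\lesssim\Gr^{3/2}$, and for unrestricted zonal forcing we only place the threshold between $\Gr^{3/2}$ and $\Gr^2\log\Gr$.

\medskip\hbox to\hsize{\qquad\hrulefill\qquad}\medskip

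We use the setting of \cite{aw,mw,fkm}, in units where the viscosity is $1$ and the periodic domain is $\Dom=[0,2\pi]\times[-\pi,\pi]$.
The vorticity obeys
\begin{equation}\label{q:nse}
   \dy_t\w+\vb\cdot\gb\w+\beta\,\dy_x\psi=\Delta\w+f,
   \qquad \psi=\ilapl\w,\quad \vb=\gb^\perp\psi=(-\dy_y\psi,\dy_x\psi).
\end{equation}
Here $\beta\ge1$, the forcing $f$ is independent of time, and $\w$, $\psi$ and $f$ are odd in $y$.
Integrals over $\Dom$ are normalised to have total mass one.
We write $|\cdot|_p$ for the $L^p$ norm, and $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$.
A bar denotes the zonal part, that is, the average in $x$.

The forcing is measured by two numbers,
\begin{equation}
   \Gr\ge|\gb^{-1}f| \qquad\text{and}\qquad \Gz:=|\ilapl\bar f|\le\Gr.
\end{equation}
Since $|\gb^{-1}f|$ is the $L^2$ norm of the velocity forcing, $\Gr$ is (a bound for) the usual Grashof number.
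We take $\ell:=\log\Gr\ge4$.
The notation $a\lesssim b$ means $a\le cb$ with $c$ independent of $f$, $\Gr$ and $\beta$, and $a\simeq b$ means $a\lesssim b\lesssim a$.

The Coriolis term does not contribute to the energy and enstrophy balances,
\begin{equation}\label{q:bal}
   \frac12\ddt{}|\vb|^2+|\w|^2=-(f,\psi),
   \qquad \ddt{}|\w|^2+|\gb\w|^2\le\Gr^2.
\end{equation}
As without rotation, there is a compact global attractor $\Attr\subset L^2$, on which $|\w|\le\Gr$.
Let $\avg{\cdot}$ be the time average over $[0,t]$, and let $Z\ge1$ be any bound for the r.m.s.\ vorticity,
\begin{equation}\label{q:Z}
   \limsup_{t\to\infty}\,\sup_{\w(0)\in\Attr}\avg{|\w|^2}\le Z^2.
\end{equation}
One can always take $Z=\Gr$.


\section{Background and Main Results}\label{s:results}

The linearisation of \eqref{q:nse} about a solution is $\dy_t\theta=\Lin\theta$, where
\begin{equation}\label{q:lin}
   \Lin=\Delta-\beta\,\dy_x\ilapl-\vb\cdot\gb+B,
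   \qquad B\theta:=-(\gb^\perp\ilapl\theta)\cdot\gb\w.
\end{equation}
Its second term has eigenvalues $\im\sigma(\kb)$, with the Rossby frequency $\sigma(\kb):=\beta k_1/|\kb|^2$.
Let $\gamma(t)$ be the orthogonal projection onto the span of $N$ independent solutions $\theta$.
The largest growth rate of $N$-dimensional volumes is
\begin{equation}
   q(N):=\limsup_{t\to\infty}\,\sup_{\w(0)\in\Attr,\;\gamma(0)}\avg{\Tr\gamma\Lin}.
\end{equation}
We define the (integer) Lyapunov dimension $\dim_L\Attr$ as the largest $N\ge0$ with $q(N)\ge0$.
It controls the Hausdorff and fractal dimensions in the following way \cite[Theorem V.3.3 and Lemma VI.2.2]{temam}.
If $D\ge1$ and
\begin{equation}\label{q:crit}
   q(N)\le-cN^2+D^2\qquad\text{for all }N,
\end{equation}
then $\dim_H\Attr\le\dim_F\Attr\lesssim D$, and clearly also $\dim_L\Attr\lesssim D$.

The argument of Constantin, Foias and Temam \cite{cft} gives, for every $\beta$,
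\begin{equation}\label{q:cft}
   \dim_F\Attr,\ \dim_L\Attr\lesssim\Gr^{2/3}\ell^{1/3}.
\end{equation}
Without rotation, the exponent $2/3$ is attained \cite{liu}.
With rotation, the following was proved in \cite{fkm}, the last part by quantifying \cite{aw}.

\begin{theorem}\label{t:fkm}
Let $f=\Gr f_0$ with $f_0$ fixed and sufficiently smooth, and put $\beta_1=\Gr^{57/22}\ell^{9/22}$.
Then, with constants that may depend on $f_0$,
\begin{equation*}
   \dim_H\Attr\lesssim\begin{cases}
      \beta^{-4}\Gr^{11}\ell^2 &\text{if }\Gr^{5/2}\lesssim\beta\lesssim\beta_1,\\
      \beta^{-1/3}\Gr^{3/2}\ell^{1/2} &\text{if }\beta\gtrsim\beta_1,\end{cases}
\end{equation*}
and $\Attr$ is a point if $\beta\gtrsim\Gr^{9/2}\ell^{1/2}$.
\end{theorem}

\noindent
The counts of determining modes and nodes in \cite{mw} contain a term $(M_0/\beta)^{1/2}$, where $M_0\gtrsim\Gr^4$ involves higher derivatives of $f$.
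They can thus improve on the non-rotating count $c\,\Gr$ of \cite{jt} only if $\beta\gtrsim\Gr^2$.

Our first result holds at every rotation rate.

\begin{theorem}\label{t:dim}
For every $\delta>0$ there is a $c_1(\delta)$ such that, for all $f\in H^{-1}$ and $\beta\ge1$,
\begin{equation}\label{q:dim}
   \dim_F\Attr,\ \dim_L\Attr\le c_1\,\Gr^\delta\Bigl[\frac{\Gr}{\beta^{1/3}}
      +\Bigl(\frac{\Gr^3Z}{\beta}\Bigr)^{1/4}+\min\bigl\{\Gr^{4/7},(\Gr Z)^{1/3}\bigr\}\Bigr].
\end{equation}
In particular, both dimensions are at most $2c_1\Gr^\delta(\Gr\beta^{-1/4}+\Gr^{4/7})$.
\end{theorem}

\noindent
The three terms have different origins.
The first comes from eddies smaller than the Munk length $\beta^{-1/3}$, which hardly feel the rotation.
The second equals $\kappa_\eta^2(\kappa_\eta/\kappa_\beta)^{1/4}$, where $\kappa_\eta=\Gr^{1/3}$ bounds Kraichnan's dissipation wavenumber and $\kappa_\beta=\beta/Z$ is the Rhines wavenumber in the form proposed in \cite{hh}.
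The third accounts for waves that meet again after going round the domain.

Our second result concerns the collapse of the attractor.

\begin{theorem}\label{t:point}
There is an absolute constant $c_2$ such that, if $f\in H^{-1}$ and
\begin{equation}\label{q:point}
   \beta\ge c_2\bigl[(\ell\Gr)^{3/2}+\ell\,\Gr\,\Gz\bigr],
\end{equation}
then $\Attr$ is a single steady state, to which every solution converges exponentially in $L^2$.
In particular, this holds for every forcing when $\beta\gtrsim\Gr^2\log\Gr$.
\end{theorem}

\noindent
Under \eqref{q:point}, the numbers of determining modes and nodes are therefore zero.
In the opposite direction, we have:

\begin{theorem}\label{t:low}
There is an absolute constant $c_3>0$ such that, whenever $\Gr+\beta\le c_3\Gr^{3/2}$, some smooth $f$ with $|\gb^{-1}f|\le\Gr$ and $\bar f=0$ has
\begin{equation}\label{q:low}
   \dim_H\Attr\ge\frac{c_3\,\Gr^2}{(\Gr+\beta)^{4/3}}
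   \qquad\text{and}\qquad
   \dim_L\Attr\ge\frac{c_3\,\Gr}{(\Gr+\beta)^{1/3}}.
\end{equation}
\end{theorem}

\noindent
Thus rotation cannot lower the exponent in \eqref{q:cft} while $\beta\lesssim\Gr$, and the exponent $3/2$ in \eqref{q:point} is optimal.
Moreover, no argument based on the contraction of volumes can remove the first term of \eqref{q:dim}.

For weak zonal forcing, these results combine with a bound on $Z$ to give a nearly complete picture.

\begin{corollary}\label{t:cor}
Consider all forcings with $|\gb^{-1}f|\le\Gr$ and $\Gz\le\Gr^{1/2}$, where $\Gr$ is large.
Let $\beta_*$ be the least number such that $\Attr$ is a point for all of them whenever $\beta>\beta_*$.
Then
\begin{equation}\label{q:thr}
   \Gr^{3/2}\lesssim\beta_*\lesssim(\Gr\log\Gr)^{3/2}.
\end{equation}
If $\Gr+\beta\le c_3\Gr^{3/2}$, then for every $\delta>0$
\begin{equation}\label{q:law}
   \frac{c_3\,\Gr}{(\Gr+\beta)^{1/3}}\le\sup_f\,\dim_L\Attr
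   \le c_4(\delta)\,\Gr^{1/18+\delta}\,\frac{\Gr}{(\Gr+\beta)^{1/3}},
\end{equation}
and the upper bound also holds for $\dim_F\Attr$.
\end{corollary}


\section{Proof: Attractor Dimension}\label{s:dim}

Fix $\delta\in(0,1)$.
In this section, implicit constants may depend on $\delta$ but not on $N$, while $C$ denotes an absolute constant.
We write $\|\cdot\|$ for the Hilbert--Schmidt norm, which is the $L^2$ norm of the kernel.

Let $\phi_1,\dots,\phi_N$ be a real orthonormal basis for the range of $\gamma$, and put
\begin{equation*}
   \gamma(\xb,\xb')=\sum_i\phi_i(\xb)\phi_i(\xb')=\sum_{\kb,\jb}\gamma_{\kb\jb}\,\ex^{\im\kb\cdot\xb-\im\jb\cdot\xb'},
   \qquad T:=\sum_i|\gb\phi_i|^2=\|\gb\gamma\|^2.
\end{equation*}
We need the Lieb--Thirring inequality \cite[Appendix]{temam} and Constantin's collective $L^\infty$ estimate \cite{constantin,dg},
\begin{equation}\label{q:lt}
   N^2\le\Bigl|\sum_i\phi_i^2\Bigr|_2^2\lesssim T,
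   \qquad \sup_{\xb}\sum_i|\gb^\perp\ilapl\phi_i(\xb)|^2\lesssim\log(2+T).
\end{equation}
We take $t\ge1$ so large that $\avg{|\gb\w|^2}\le2\Gr^2$ and $\avg{|\w|^2}\le2Z^2$ on $\Attr$, and set
\begin{equation}
   \TT:=\avg{T},\qquad E:=\TT+\ell Z\TT^{1/2}.
\end{equation}

Antisymmetric operators do not contribute to the trace, so $\Tr\gamma\Lin=-T+\Tr\gamma B$.
With $\mb:=\kb-\jb$, the matrix of $B$ is $-(\jb^\perp\!\cdot\mb)\,\w_\mb/|\jb|^2$.
Keeping only its symmetric part, we find
\begin{equation}\label{q:trB}
   \Tr\gamma B=\sum_\mb|\mb|\,\w_{-\mb}\!\sum_{\kb-\jb=\mb}\!s(\kb,\jb)\,\gamma_{\kb\jb},
   \qquad s:=-\frac{(\jb^\perp\!\cdot\mb)\,\bigl(\mb\cdot(\kb+\jb)\bigr)}{2\,|\mb|\,|\kb|^2|\jb|^2}.
\end{equation}
The sum runs over pairs for which $\kb$, $\jb$, $\kb+\jb$ and $\kb-\jb$ are all non-zero.
Since $\sigma=\beta\re\,(k_1+\im k_2)^{-1}$, the relative group velocity is, as a complex number and up to conjugation,
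\begin{equation}\label{q:c}
   \cb(\kb,\jb):=\gb\sigma(\kb)-\gb\sigma(\jb)=\beta\,\frac{(\kb-\jb)(\kb+\jb)}{\kb^2\,\jb^2}.
\end{equation}
It vanishes only where the coupling $s$ does.

We next divide the pairs into boxes on which $\cb$ is nearly constant.
Given a pair $(\kb_0,\jb_0)$, let $\nb$ denote whichever of the forms $\kb$, $\jb$, $\kb+\jb$ is shortest at that pair.
Put
\begin{gather*}
   a:=|\mb_0|,\qquad b:=|\nb_0|,\qquad\rho:=\min\{a,b\},\qquad\lambda:=\max\{|\kb_0|,|\jb_0|\},\\
   \Bx(\eta):=\{(\kb,\jb)\in\Real^4:|\mb-\mb_0|\le\eta a,\ |\nb-\nb_0|\le\eta b\}.
\end{gather*}
We have $a,b\le2\lambda$, and the two remaining vectors among $\kb_0$, $\jb_0$, $\kb_0+\jb_0$ have length at least $\lambda/2$.
For small $\eta$, each factor in \eqref{q:c} therefore varies on $\Bx(\eta)$ by at most $C\eta$ times its length.
With $\cb_0:=\cb(\kb_0,\jb_0)$, this gives
\begin{equation}\label{q:cvar}
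   |\cb-\cb_0|\le C\eta\,|\cb_0|\qquad\text{on }\Bx(\eta).
\end{equation}
The number $\nu:=b^2|\cb_0|/\beta$ satisfies $\nu\simeq a/\lambda$ if $\nb$ is $\kb$ or $\jb$, and $\nu\simeq ab^3/\lambda^4$ otherwise.
In either case,
\begin{equation}\label{q:nu}
   \nu\lesssim1,\qquad\nu b\lesssim\rho,\qquad\nu\min\{|\kb_0|,|\jb_0|\}\lesssim b.
\end{equation}
Note also that $|\jb^\perp\!\cdot\mb|\le|\nb||\mb|$.
Differentiating \eqref{q:trB} and \eqref{q:c} in $\jb$ \emph{at fixed} $\mb$, we obtain on $\Bx(\eta_0)$, with $\eta_0$ absolute,
\begin{equation}\label{q:sym}
   |\dy_\jb^\alpha s|\le C_\alpha\,\nu\,b^{-1-|\alpha|},
   \qquad|\dy_\jb^\alpha\cb|\le C_\alpha\,|\cb_0|\,b^{-|\alpha|}.
\end{equation}

Let $\eta$ be a small multiple of $\delta$, to be fixed below.
Sort the lattice pairs with $|\kb|,|\jb|\le\Gr$ according to the choice of $\nb$ and the dyadic sizes of $a$ and $b$.
Each of the $O(\ell^2)$ groups is covered by $O(\eta^{-4})$ boxes $\Bx(\eta/2)$ centred at its points.
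Boxes $\Bx(\eta)$ that meet have comparable shapes, and each meets a bounded number of others.
We thus obtain $O(\ell^2)$ smooth functions $\chi\ge0$, whose sum is at most $1$ everywhere and equals $1$ on these pairs.
Each is supported in one $\Bx(\eta)$, with derivatives bounded on the scales $a$ in $\mb$ and $b$ in $\nb$.

For one such $\chi$, define the kernel $g=\chi\gamma$ and the flux $J$ by
\begin{equation*}
   g_{\kb\jb}:=\chi(\kb,\jb)\,\gamma_{\kb\jb},\qquad
   J_\mb:=\sum_{\kb-\jb=\mb}s(\kb,\jb)\,g_{\kb\jb},\qquad|J|^2:=\sum_\mb|J_\mb|^2.
\end{equation*}
Each row and column of $(\gamma_{\kb\jb})$ has norm at most one, and $\lambda^2\|g\|^2\lesssim T$.
By Cauchy--Schwarz, \eqref{q:sym} and \eqref{q:nu},
\begin{equation}\label{q:triv}
   |J|^2\lesssim\nu^2\|g\|^2\lesssim\min\{b^2,\,T/\lambda^2\}.
\end{equation}
Dispersion improves this on average.

\begin{lemma}\label{t:mor}
For each $\chi$, we have
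$\avg{|J|^2}\lesssim b^\delta\bigl(\nu^2\avg{\|g\|^2}/b+\lambda E/\beta\bigr)$.
\end{lemma}

\begin{proof}
Let $r:=\eta b$.
If $r<1$ the claim follows from \eqref{q:triv}, so assume $r\ge1$.
We pass to the separation $\zb=\xb-\xb'$ by writing
\begin{equation*}
   g(\xb,\xb')=\sum_\mb\ex^{\im\mb\cdot\xb}g_\mb(\zb),
   \qquad g_\mb(\zb):=\sum_\jb g_{\jb+\mb,\jb}\,\ex^{\im\jb\cdot\zb}.
\end{equation*}
The spectrum of $g_\mb$ lies in a section of $\Bx(\eta)$, which is a disc of radius at most $r$ with some centre $\jb_\mb$.

Let $\eb:=-\cb_0/|\cb_0|$, and let $\zeta$ be a fixed cutoff equal to $1$ for $|\zb|\le1$ and to $0$ for $|\zb|\ge2$.
Define periodic functions by setting, on $[-\pi,\pi]^2$,
\begin{equation*}
   W(\zb):=r\,(1+r^2|\zb|^2)^{(\delta-1)/2},\qquad A(\zb):=\zeta(\zb)\,(\eb\cdot\zb)\,W(\zb).
\end{equation*}
Direct computation gives
\begin{equation}\label{q:A}
   \eb\cdot\gb A\ge\delta W-Cr^\delta,\qquad|\gb A|\le CW,\qquad|A|+|\zb|\,W\le Cr^\delta.
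\end{equation}
Moreover $W(\zb+\hb)\le C(1+r|\hb|)\,W(\zb)$, so that
\begin{equation}\label{q:Adiff}
   |A(\zb)-A(\zb-\hb)|\le C\,|\hb|\,(1+r|\hb|)\,W(\zb)^{1/2}\,W(\zb-\hb)^{1/2}.
\end{equation}
We shall work with
\begin{equation*}
   Q:=\iint A(\xb-\xb')\,|g(\xb,\xb')|^2=\sum_\mb\int A\,|g_\mb(\zb)|^2
   \quad\text{and}\quad I:=\sum_\mb\int W\,|g_\mb(\zb)|^2.
\end{equation*}

The flux is controlled by $I$.
Indeed, cut $s(\jb+\mb,\jb)$ off smoothly to a disc of radius $\simeq b$ about $\jb_\mb$ and take its Fourier transform in $\jb$.
By \eqref{q:sym},
$|J_\mb|\lesssim\nu b\int_{\Real^2}(1+b|\zb|)^{-4}|g_\mb(\zb)|\dd\zb$.
The periodisation of $(1+b|\zb|)^{-4}$ is $\lesssim W/b$, so Cauchy--Schwarz gives
\begin{equation}\label{q:JI}
   |J|^2\lesssim\nu^2I/b.
\end{equation}

To bound $I$, we differentiate $Q$.
The projection obeys $\dy_t\gamma=(1-\gamma)\Lin\gamma+\gamma\Lin^*(1-\gamma)$, that is,
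\begin{equation}\label{q:ric}
   \dy_t\gamma=-[\beta\,\dy_x\ilapl,\gamma]-[\vb\cdot\gb,\gamma]+P+P^*,
   \qquad P:=(1-\gamma)(\Delta+B)\gamma.
\end{equation}
Only finitely many $\gamma_{\kb\jb}$ enter $Q$, so the usual $L^2_tH^1$ regularity of the linearised solutions suffices below.
We write $\mathrm{d}Q/\mathrm{d}t=Q_1+Q_2+Q_3$ for the contributions of the two commutators and of $P+P^*$.

\smallskip\noindent\emph{Dispersion.}
The first commutator acts on $g_\mb$ as the Fourier multiplier $\im\sigma(\jb+\mb)-\im\sigma(\jb)$.
On the spectrum of $g_\mb$,
\begin{equation*}
   \sigma(\jb+\mb)-\sigma(\jb)=\text{const}+\cb_0\cdot\jb+R_\mb(\jb),\qquad R_\mb(\jb_\mb)=0.
\end{equation*}
We cut $R_\mb$ off smoothly to $|\jb-\jb_\mb|\le2r$.
By \eqref{q:cvar} and \eqref{q:sym}, $|\dy^\alpha R_\mb|\le C_\alpha\eta\,|\cb_0|\,r^{1-|\alpha|}$.
Its convolution kernel therefore satisfies
\begin{equation*}
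   \int_{\Real^2}|\check R_\mb(\hb)|\,|\hb|\,(1+r|\hb|)\dd\hb\le C\eta\,|\cb_0|.
\end{equation*}
The constant does not affect $Q$, and the linear term contributes $|\cb_0|\sum_\mb\int(\eb\cdot\gb A)|g_\mb(\zb)|^2$.
The real multiplier $R_\mb$ enters only through its commutator with $A$.
By \eqref{q:Adiff}, its contribution is at most
\begin{equation*}
   \sum_\mb\iint|\check R_\mb(\hb)|\,|A(\zb)-A(\zb-\hb)|\,|g_\mb(\zb)|\,|g_\mb(\zb-\hb)|\le C\eta\,|\cb_0|\,I.
\end{equation*}
We now fix $\eta$ so that $C\eta\le\delta/2$.
Then \eqref{q:A} gives
\begin{equation}\label{q:Q1}
   Q_1\ge|\cb_0|\,\bigl(\tfrac12\delta I-Cr^\delta\|g\|^2\bigr).
\end{equation}

\smallskip\noindent\emph{Advection.}
Write $\mathsf{x}=(\xb,\xb')$ and $\mathsf{v}(\mathsf{x})=(\vb(\xb),\vb(\xb'))$.
The second term of \eqref{q:ric} has kernel $-\mathsf{v}\cdot\gb\gamma$.
The multiplier $\chi$ is convolution with a function $K$ on $\Real^4$ such that
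\begin{equation}\label{q:K}
   \int|K(\mathsf{h})|\dd\mathsf{h}\lesssim1,\qquad\int|\mathsf{h}|\,|\gb K(\mathsf{h})|\dd\mathsf{h}\lesssim\lambda/\rho.
\end{equation}
Since $\mathsf{v}$ is divergence-free,
\begin{equation}\label{q:com}
   -K*(\mathsf{v}\cdot\gb\gamma)=-\mathsf{v}\cdot\gb g
   +\int\gb K(\mathsf{h})\cdot\bigl(\mathsf{v}(\mathsf{x})-\mathsf{v}(\mathsf{x}-\mathsf{h})\bigr)\,\gamma(\mathsf{x}-\mathsf{h})\dd\mathsf{h}.
\end{equation}
We have $\int\gamma(\xb,\xb')^2\dd\xb'=\sum_i\phi_i(\xb)^2$.
By \eqref{q:lt} and \eqref{q:K}, both $\gamma$ and $g$ thus have norm $\lesssim T^{1/4}$ in $L^4_\xb L^2_{\xb'}$ and in $L^4_{\xb'}L^2_\xb$.

The first term of \eqref{q:com} contributes $\iint(\vb(\xb)-\vb(\xb'))\cdot\gb A\;|g(\xb,\xb')|^2$.
The difference of velocities is at most $C|\zb|$ times the sum of the values at $\xb$ and $\xb'$ of the maximal function of $\gb\vb$.
By \eqref{q:A} and H\"older, this contribution is $\lesssim r^\delta|\w|\,T^{1/2}$.
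For the second term we use $|\vb-\vb(\cdot-\hb)|_2\le|\hb|\,|\w|$, \eqref{q:K} and the same H\"older inequality.
Together,
\begin{equation}\label{q:Q2}
   |Q_2|\lesssim r^\delta(\lambda/\rho)\,|\w|\,T^{1/2}.
\end{equation}

\smallskip\noindent\emph{Dissipation and growth.}
Let $Y$ be the sum of the operator with kernel $\chi(Ag)$ and its adjoint.
Then
\begin{equation*}
   Q_3=2\re\Tr(YP)=2\re\sum_i\bigl(h_i,(\Delta+B)\phi_i\bigr),\qquad h_i:=(1-\gamma)Y\phi_i.
\end{equation*}
By its Fourier support, $\|\gb Y\|\lesssim\lambda r^\delta\|g\|\lesssim r^\delta T^{1/2}$.

We also need the operator norm of $Y$.
Translating a kernel, or multiplying it by $\ex^{\im\jb\cdot(\xb-\xb')}$, preserves the operator norm.
A dyadic decomposition in $|\zb|$ writes $A$ as a sum of smooth bumps of width $2^i/r$ and height $\lesssim2^{i\delta}$, with $1\le2^i\lesssim r$.
The moduli of its Fourier coefficients therefore have sum $\lesssim r^\delta$.
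With \eqref{q:K} and $\|\gamma\|_{\rm op}=1$, this shows that $\|Y\|_{\rm op}\lesssim r^\delta$.
Hence
\begin{equation*}
   \Bigl(\sum_i|\gb h_i|^2\Bigr)^{1/2}\le\|\gb Y\|+\|\gb\gamma\|\,\|Y\|_{\rm op}\lesssim r^\delta T^{1/2}.
\end{equation*}
Since $(\Delta+B)\phi_i=\gb\cdot(\gb\phi_i-\w\,\gb^\perp\ilapl\phi_i)$, integration by parts and \eqref{q:lt} give
\begin{equation}\label{q:Q3}
   |Q_3|\lesssim r^\delta\bigl(T+|\w|\,T^{1/2}\log^{1/2}(2+T)\bigr)\lesssim r^\delta\bigl(T+\ell\,|\w|\,T^{1/2}\bigr).
\end{equation}
In the last step we used $|\w|\le T^{1/4}$ when $T\ge\Gr^4$.

\smallskip
Finally we average in time.
The endpoint terms are harmless, since $|Q|\lesssim r^\delta N\lesssim r^\delta\TT$ and $t\ge1$.
From \eqref{q:Q1}, \eqref{q:Q2} and \eqref{q:Q3},
\begin{equation*}
   \avg{I}\lesssim r^\delta\Bigl(\avg{\|g\|^2}+\frac{\lambda E}{\rho\,|\cb_0|}\Bigr).
\end{equation*}
The lemma follows from \eqref{q:JI}, because $\nu^2/(b\rho|\cb_0|)=\nu b/(\rho\beta)\lesssim1/\beta$ by \eqref{q:nu}.
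\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
By Lemma \ref{t:mor} and \eqref{q:triv},
\begin{align*}
   \Gr^{-\delta}\avg{|J|^2}
   &\lesssim\min\{b,\,\TT/(b\lambda^2)\}+\min\{\lambda E/\beta,\,\TT/\lambda^2\}\\
   &\lesssim\min\{\TT^{1/4},\,\TT^{1/2}/\lambda\}+(E/\beta)^{2/3}\,\TT^{1/3}.
\end{align*}
The contribution of this box to the average of \eqref{q:trB} is $\lesssim\min\{\Gr,\lambda Z\}\,\avg{|J|^2}^{1/2}$, and $\min\{\Gr,\lambda Z\}\le(\Gr\lambda Z)^{1/2}$.

What the boxes leave over involves only pairs with $\max\{|\kb|,|\jb|\}>\Gr$.
Since $|s|\le1/\min\{|\kb|,|\jb|\}$, the sum of $s^2/(|\kb|^2+|\jb|^2)$ over such pairs with $\mb$ fixed is $\lesssim\ell/\Gr^2$.
By Cauchy--Schwarz, they contribute $\lesssim(\ell\,\TT)^{1/2}$.

Summing over the $O(\ell^2)$ boxes and absorbing the logarithms, we arrive at
\begin{equation*}
   \avg{\Tr\gamma B}\lesssim\Gr^\delta\Bigl[\min\{\Gr\TT^{1/8},(\Gr Z)^{1/2}\TT^{1/4}\}
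   +\frac{\Gr\TT^{1/2}}{\beta^{1/3}}+\Gr\Bigl(\frac{Z\TT}{\beta}\Bigr)^{1/3}+\TT^{1/2}\Bigr].
\end{equation*}
Let $D\ge1$ be the bracket in \eqref{q:dim}.
Young's inequality gives $\avg{\Tr\gamma B}\le\TT/2+c\,\Gr^{2\delta}D^2$.
As $\TT\gtrsim N^2$, this proves \eqref{q:crit} with a multiple of $\Gr^\delta D$ in place of $D$.
\end{proof}


\section{Proof: Collapse of the Attractor}\label{s:point}

We begin with two sets of elementary inequalities.
Put $|\theta|_\sharp:=|\theta|+|\gb\theta|/\Gr$.
For $\theta$ of zero mean and $1/p=1/2-1/\ell$, interpolation gives $|\theta|_p\lesssim|\theta|^{1-2/\ell}|\gb\theta|^{2/\ell}\lesssim|\theta|_\sharp$, since $\Gr^{2/\ell}=\ex^2$.
By H\"older and Sobolev,
\begin{equation}\label{q:prod}
   |h\theta|\lesssim|h|_\ell\,|\theta|_\sharp,
   \qquad\text{and}\qquad|h|_\ell\lesssim\ell\,|\gb h|\quad\text{if $h$ has zero mean.}
\end{equation}

Next, the symbols of $\beta\dy_x\pm\Delta^2$ have modulus $\simeq d_\kb:=\beta|k_1|+|\kb|^4$.
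Over the modes with $k_1\ne0$,
\begin{equation}\label{q:d}
   \frac{|k_1||\kb|}{d_\kb}\le\beta^{-2/3},\quad
   \frac{|\kb|^3}{d_\kb}\le\beta^{-1/4},\quad
   \sum\frac{|\kb|^4}{d_\kb^2}\lesssim\beta^{-2/3},\quad
   \sum\frac{k_1^2}{d_\kb^2}\lesssim\beta^{-4/3}.
\end{equation}
To check the sums, note that $\sum_{k_1\ge1}(\beta k_1+R^4)^{-2}\le1/(\beta R^4)$.
The dyadic shell $|\kb|\simeq R$ thus contributes $\lesssim\min\{R/\beta,R^{-2}\}$ to the first, and $\lesssim\min\{R^2/\beta^2,R^{-4}\}$ to the second.

The following lemma shows that the flux $\theta\ub$ paired with $\gb g$ is nearly a time derivative whenever $\dy_xg$ is small.
The functional used is a weighted relative of the finite-amplitude pseudomomentum \cite{km,shepherd}.
For zonal $g$, its quadratic part is the kind of correction used in \cite{aw}.

\begin{lemma}\label{t:pm}
Let $\Vb$ be steady, bounded and divergence-free, and let $\theta\in L^\infty_tL^2\cap L^2_tH^1$ have zero mean and solve
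\begin{equation}\label{q:th}
   \dy_t\theta+(\ub+\Vb)\cdot\gb\theta+\beta u_2=F,\qquad\ub=\gb^\perp\ilapl\theta,\quad F\in L^2_tH^{-1}.
\end{equation}
Given a steady $g$ with $|\gb^3g|\le\Gr$ and $|\gb g|_\infty\le X$, define
\begin{equation*}
   \Phi:=\int_0^\theta\bigl[g(x,y+s/\beta)-g(x,y)\bigr]\dd s,
   \qquad\varphi:=g(x,y+\theta/\beta)-g(x,y).
\end{equation*}
Then $|\Phi|\le X\theta^2/(2\beta)$ and $|\varphi|\le X|\theta|/\beta$ pointwise, and
\begin{align}
   &|\gb\varphi|\lesssim\bigl(X|\gb\theta|+\ell\Gr\,|\theta|_\sharp\bigr)/\beta,\label{q:pm1}\\
   &\Bigl|\ddt{}\int\Phi+(\theta\ub,\gb g)-(F,\varphi)\Bigr|
      \lesssim\ell\,\bigl(|\dy_xg|+|\Vb|_\infty\Gr/\beta\bigr)\,|\theta|_\sharp^2.\label{q:pm2}
\end{align}
\end{lemma}

\begin{proof}
The pointwise bounds are clear.
Let $\gb'\Phi$ be the gradient at fixed $\theta$,
\begin{equation*}
   \gb'\Phi=\Bigl(\int_0^\theta\dy_xg(x,y+s/\beta)\dd s,\ \beta\varphi\Bigr)-\theta\,\gb g.
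\end{equation*}
The derivative of $\Phi$ along $\ub+\Vb$ is $\varphi\,(F-\beta u_2)+(\ub+\Vb)\cdot\gb'\Phi$.
The two terms $\beta u_2\varphi$ cancel, leaving
\begin{equation}\label{q:pm3}
   \ddt{}\int\Phi+(\theta\ub,\gb g)-(F,\varphi)=\int u_1\int_0^\theta\dy_xg(x,y+s/\beta)\dd s+\int\Vb\cdot\gb'\Phi.
\end{equation}
Let $\Mx$ be the uncentred maximal operator in $y$, which is bounded on $L^p$ uniformly for $p\ge2$.
Almost everywhere, the inner integral is at most $|\theta|\,\Mx\dy_xg$, and
\begin{equation*}
   \beta\,|\gb'\Phi|\le\theta^2\,\Mx\gb^2g,\qquad\beta\,|\gb\varphi|\le X|\gb\theta|+|\theta|\,\Mx\gb^2g.
\end{equation*}
By \eqref{q:prod}, $|\ub\theta|_2\lesssim\ell\,|\theta||\theta|_\sharp$ and $|\theta\,\Mx\gb^2g|_2\lesssim\ell\Gr|\theta|_\sharp$.
This gives \eqref{q:pm1}, and Cauchy--Schwarz in \eqref{q:pm3} gives \eqref{q:pm2}.
\end{proof}

We apply this with $g$ the streamfunction of a steady state whose meridional velocity is small.

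\begin{lemma}\label{t:steady}
If \eqref{q:point} holds with $c_2$ large enough, then \eqref{q:nse} has a steady solution with $|\gb\w_*|\le\Gr$ and $|\vb_*|_\infty\le X_0$, where
\begin{equation}\label{q:small}
   \ell\,\bigl(|\dy_x\psi_*|+X_0\Gr/\beta\bigr)\lesssim c_2^{-2/3}.
\end{equation}
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$, consider a solution $\w\in H^1$ of
\begin{equation}\label{q:st}
   (\beta\dy_x-\Delta^2)\psi=\tau f-\vb\cdot\gb\w=\tau f-\dy_y(v_2\w)-\dy_x(v_1\w).
\end{equation}
Testing with $\w$ gives $|\gb\w|\le\tau\Gr$.
Put $X:=|\vb|_\infty$.
The first form of \eqref{q:st} and \eqref{q:d} give
\begin{equation*}
   |v_2|=|\dy_x\psi|\lesssim\eta(X):=\Gr\beta^{-2/3}+X\Gr/\beta.
\end{equation*}
Suppose that $\ell\,\eta(X)\le1$.
From $|\gb v_2|^2\le\Gr|v_2|$ we get $|v_2|_\sharp\lesssim|v_2|+1/\Gr$, and so $|v_2\w|\lesssim\Gr$ by \eqref{q:prod}.
The Gagliardo--Nirenberg inequality $|\gb\vb|_4^2\lesssim|\vb|_\infty|\gb^2\vb|$ gives $|\gb(v_1\w)|\lesssim X\Gr$.
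The second form of \eqref{q:st} and the two sums in \eqref{q:d} now yield
\begin{equation*}
   |\vb-\bar\vb|_\infty\lesssim\Gr\beta^{-1/3}+X\Gr\beta^{-2/3}.
\end{equation*}
The zonal part of \eqref{q:st} reads $-\dy_y^2(\bar\w+\overline{v_1v_2})=\tau\bar f$, whence $|\bar\vb|_\infty\lesssim|\bar\w|\le\Gz+X|v_2|$.
Altogether, for an absolute $C_0$,
\begin{equation}\label{q:X}
   X\le C_0(\Gz+\Gr\beta^{-1/3})+C_0\,\eta(X)\,X\qquad\text{if }\ell\,\eta(X)\le1.
\end{equation}

Let $X_0:=3C_0(\Gz+\Gr\beta^{-1/3})$.
By \eqref{q:point}, $\ell\,\eta(X_0)\lesssim c_2^{-2/3}$, so for large $c_2$ the value $X=X_0$ is excluded by \eqref{q:X}.
Now \eqref{q:st} is a fixed-point equation for a compact map of the odd functions in $H^1$.
It has no solution on the boundary of the open set $\{|\gb\w|<2\Gr,\ |\vb|_\infty<X_0\}$.
At $\tau=0$ the only solution is $0$, which has index one because the map is quadratic.
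Leray--Schauder degree theory gives a solution in this set at $\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:point}]
For any solution $\w$, the difference $\theta=\w-\w_*$ solves \eqref{q:th} with $\Vb=\vb_*$ and $F=\Delta\theta-\ub\cdot\gb\w_*$.
Testing with $-\ilapl\theta$ gives
\begin{equation}\label{q:en}
   \frac12\ddt{}|\ub|^2+|\theta|^2=(\theta\ub,\gb\psi_*).
\end{equation}
By \eqref{q:prod}, $|(\ub\cdot\gb\w_*,\theta)|\lesssim\ell\Gr|\theta|^2+\ell\,|\theta||\gb\theta|$.
Testing with $\theta$ therefore gives, for an absolute $C_1\ge1$,
\begin{equation}\label{q:ens}
   \ddt{}|\theta|^2+|\gb\theta|^2\le C_1\ell\Gr\,|\theta|^2.
\end{equation}
Take $g=\psi_*$ and $X=X_0$ in Lemma \ref{t:pm}, let $\alpha:=1/(4C_1\ell\Gr)$, and set
\begin{equation*}
   H:=\tfrac12|\ub|^2+\alpha|\theta|^2+\int\Phi,\qquad S:=|\theta|^2+\alpha|\gb\theta|^2\gtrsim|\theta|_\sharp^2.
\end{equation*}
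We have $|(F,\varphi)|\le|\gb\theta||\gb\varphi|+X_0\Gr\,|\ub\theta|/\beta$.
Combining \eqref{q:en} and \eqref{q:ens} with Lemma \ref{t:pm}, and then using \eqref{q:small} and \eqref{q:point},
\begin{align*}
   \ddt{H}+\frac34S
   &\lesssim\frac{X_0}\beta|\gb\theta|^2+\frac{\ell\Gr}\beta|\gb\theta||\theta|_\sharp
      +\ell\Bigl(|\dy_x\psi_*|+\frac{X_0\Gr}\beta\Bigr)|\theta|_\sharp^2\\
   &\lesssim\bigl(c_2^{-2/3}+(\ell\Gr)^{3/2}/\beta\bigr)\,S\lesssim c_2^{-2/3}S.
\end{align*}
For large $c_2$ this gives $\mathrm{d}H/\mathrm{d}t\le-|\theta|^2/2$.
Also $X_0/\beta\le\alpha$ by \eqref{q:small}, so that $\alpha|\theta|^2/2\le H\le|\theta|^2$.
Hence $|\theta(t)|^2\le(2/\alpha)\,\ex^{-t/2}|\theta(0)|^2$.
\end{proof}

Lemma \ref{t:pm} also bounds the r.m.s.\ vorticity below the threshold.

\begin{lemma}\label{t:Z}
In \eqref{q:Z} one can take $Z\lesssim1+\Gz+\ell\Gr^2/\beta+\Gr\beta^{-1/4}$.
\end{lemma}

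\begin{proof}
Let $\kappa:=\epsilon\beta/(\ell\Gr)$, with $\epsilon$ a small absolute constant.
Let $f^<$ consist of the modes of $f$ with $k_1\ne0$ and $|\kb|\le\kappa$, and solve $(\beta\dy_x+\Delta^2)g=f^<$.
By \eqref{q:d},
\begin{equation*}
   |\gb^3g|\le\Gr,\quad|\dy_xg|\le\epsilon/\ell,\quad|\gb g|_\infty\lesssim\Gr\beta^{-1/3},\quad
   (f,g)=|\Delta g|^2\lesssim\Gr^2\beta^{-1/2}.
\end{equation*}
Testing \eqref{q:nse} with $g$ gives
\begin{equation*}
   -(f^<,\psi)=(f,g)+(\w\vb,\gb g)-\ddt{}(\w,g),
\end{equation*}
while $|(f-f^<,\psi)|\le(\Gz+\Gr/\kappa)|\w|$.
We insert these in the energy balance \eqref{q:bal}, and apply Lemma \ref{t:pm} with $\theta=\w$, $\Vb=0$ and $F=\Delta\w+f$.
The averages of the time derivatives tend to zero uniformly on $\Attr$.
With $z^2:=\avg{|\w|^2}$ and $t$ large, we obtain
\begin{equation*}
   z^2\lesssim\Bigl(\Gz+\frac{\ell\Gr^2}{\epsilon\beta}\Bigr)(z+1)+\frac{\Gr^2}{\beta^{1/2}}
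   +\frac{\Gr^2}{\beta}\,\frac{\Gr}{\beta^{1/3}}+\epsilon z^2+1,
\end{equation*}
with a constant independent of $\epsilon$.
Choosing $\epsilon$ small proves the claim.
\end{proof}


\section{Proof: Lower Bounds}\label{s:low}

We use Vishik's unstable vortex \cite{vishik}, in the compactly supported form of \cite[Proposition 2.2]{abc}.
This provides a smooth radial $\Psi$ supported in the open unit disc, a number $\lambda_0$ with $\re\lambda_0>0$, and a non-zero $\theta_0\in L^2(\Real^2)$ with velocity $\ub_0$, such that
\begin{equation}\label{q:vish}
   \lambda_0\theta_0+\Vb\cdot\gb\theta_0+\ub_0\cdot\gb\Omega=0,\qquad\Vb:=\gb^\perp\Psi,\quad\Omega:=\Delta\Psi.
\end{equation}
By this equation, $\theta_0$ has compact support and zero integral, so $\ub_0\in L^2(\Real^2)$.
Arrays of such vortices were used to bound non-rotating attractors from below in \cite{kisz}.
Here we make them no larger than the Munk length, and we also count the weakly damped Rossby waves that travel between them.

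\begin{proof}[Proof of Theorem \ref{t:low}]
Let $M$ be a large absolute constant, to be fixed below, and put
\begin{equation*}
   \kappa:=(\Gr+\beta)^{1/3},\qquad n:=\lfloor c\,\Gr/(M\kappa^2)\rfloor,\qquad\epsilon:=n/\kappa\le1/M,
\end{equation*}
with $c\le1$ small.
If $c_3$ is small enough, then $n\ge3$.
Define
\begin{equation*}
   \psi_*(\xb):=M\sum_{i,j\in\mathbb{Z}}(-1)^{i+j}\,\Psi\bigl(\kappa(\xb-\xb_{ij})\bigr),
   \qquad\xb_{ij}:=\frac\pi n\bigl(i+\tfrac12,\,j+\tfrac12\bigr).
\end{equation*}
This function is odd in $y$, has zero zonal part and has period $2\pi/n$ in both variables.
The vortices are radial and disjoint, so $\vb_*\cdot\gb\w_*=0$.
Thus $\w_*=\Delta\psi_*$ is a steady solution for $f:=\beta\dy_x\psi_*-\Delta\w_*$.
We have $\bar f=0$ and $|\gb^{-1}f|\lesssim Mn(\beta/\kappa+\kappa^2)$, so $|\gb^{-1}f|\le\Gr$ if $c$ is small.

Let $\Lin$ be the linearisation at $\w_*$, acting for now on complex functions of any parity.
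It preserves each class $H_\xi$ spanned by the modes $\kb\equiv\xi\pmod n$.
We keep the classes with $0<\xi_2<n/2$, of which there are at least $n^2/4$.
On their sum, the map $\theta\mapsto\theta(x,y)-\theta(x,-y)$ is injective and commutes with $\Lin$.
All eigenvalues found in these classes therefore count, with multiplicity, as eigenvalues on odd functions.

\smallskip\noindent\emph{Unstable eigenvalues.}
We claim that, for $M$ large, each class contains an eigenvalue $M\kappa^2\lambda$ with $|\lambda-\lambda_0|\le\frac12\re\lambda_0$.
Rescale space by $\kappa$ and time by $M\kappa^2$.
The class then consists of quasi-periodic functions on a cell of side $2\pi/\epsilon\ge2\pi M$.
The cell contains four unit discs, on which the basic flow $(\Vb_*,\Omega_*)$ is a translate of $\pm(\Vb,\Omega)$.

Let $\mathcal{X}$ be the space of divergence-free $L^2$ fields on four unit discs.
For $\hb\in\mathcal{X}$ and $\re\lambda>0$, solve
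\begin{equation}\label{q:bs}
   \bigl(\lambda-M^{-1}\Delta+\beta'\dy_x\ilapl+\Vb_*\cdot\gb\bigr)\theta=-\hb\cdot\gb\Omega_*=-\gb\cdot(\Omega_*\hb),
\end{equation}
where $\beta'=\beta/(M\kappa^3)\le1/M$.
Let $K(\lambda)\hb$ be the restriction of $\ub=\gb^\perp\ilapl\theta$ to the discs.
Testing \eqref{q:bs} with $\theta$ and with $-\ilapl\theta$ gives, in unnormalised norms on the cell,
\begin{equation}\label{q:bs2}
   \re\lambda\;|\theta|\lesssim|\hb|,\qquad\re\lambda\;|\ub|\lesssim|\hb|+|\theta|.
\end{equation}
So $K(\lambda)$ is compact and analytic in $\lambda$.
If $1-K(\lambda)$ is not invertible, then $\lambda$ is an eigenvalue of the rescaled operator.

Let $K_\infty(\lambda)$ be defined in the same way, by solving $(\lambda\pm\Vb\cdot\gb)\theta=\mp\hb\cdot\gb\Omega$ on $\Real^2$ for each disc separately.
It is compact and analytic, and it tends to zero as $\lambda\to+\infty$.
Hence $1-K_\infty$ is invertible off a discrete set, which contains $\lambda_0$ by \eqref{q:vish}.

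Now take any sequence of admissible parameters and classes with $M\to\infty$, and let $\lambda_M\to\lambda$ and $\hb_M\rightharpoonup\hb$.
In coordinates centred at one disc, \eqref{q:bs2} gives local weak limits $\theta,\ub\in L^2(\Real^2)$.
The terms $M^{-1}\Delta\theta$ and $\beta'u_2$ vanish in the sense of distributions, so these limits solve the problem defining $K_\infty$.
Its solution is unique, because $\Vb\cdot\gb$ is skew-adjoint and an $L^2$ field is determined by its curl and divergence.
By Rellich's theorem, $K(\lambda_M)\hb_M\to K_\infty(\lambda)\hb$ strongly.
It follows that $K\to K_\infty$ in norm, locally uniformly in $\lambda$.

Suppose that along such a sequence $1-K$ were invertible on a fixed small closed disc about $\lambda_0$.
Its inverse would be uniformly bounded on the boundary, hence at $\lambda_0$ by the maximum principle.
Then $1-K_\infty(\lambda_0)$ would be invertible, which is false.
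This proves the claim and fixes $M$.

The unstable manifold of $\w_*$ lies in $\Attr$ \cite[Chapter VII]{temam}.
Hence $\dim_H\Attr$ and $\dim_L\Attr$ are both at least $n^2/4$, which gives the first bound in \eqref{q:low}.

\smallskip\noindent\emph{Weakly damped eigenvalues.}
The second bound in \eqref{q:low} amounts to $\dim_L\Attr\gtrsim R^2$, where $R:=(n\kappa)^{1/2}=\epsilon^{1/2}\kappa$.
Since $n^2=\epsilon R^2$, we may assume that $\epsilon$ is smaller than any given constant.
Then $\beta\ge\Gr$, so that $\beta\simeq\kappa^3$, and $R^3\le\beta$.

Fix a class.
The operator $\Lin_0:=\Delta-\beta\dy_x\ilapl$ has eigenvalues $\mu_\kb=-|\kb|^2+\im\sigma(\kb)$.
We count eigenvalues in a quadrant
\begin{equation*}
   \mathcal{Q}:=\{\re\lambda>-s,\ \imag\lambda>s'\},\qquad s\in[R^2,2R^2],\quad s'\in[2\beta/R,\,3\beta/R].
\end{equation*}
It contains $\mu_\kb$ whenever $\kb$ lies in the disc $|\kb|^2<Rk_1/3$, hence for $\gtrsim(R/n)^2=1/\epsilon$ modes of the class.

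There are $\lesssim1/\epsilon$ modes of the class with $|\kb|\le R$.
Averaging over $s$ and $s'$, we can choose them so that
\begin{equation*}
   \sum_{|\kb|\le R}\Bigl(\bigl|s-|\kb|^2\bigr|^{-3/4}+|s'-\sigma(\kb)|^{-3/4}\Bigr)\lesssim\epsilon^{-1}R^{-3/2}.
\end{equation*}
For $|\kb|>R$ and $\lambda\in\dy\mathcal{Q}$, we have $|\lambda-\mu_\kb|\gtrsim\beta/R+|\kb|^2$.
Thus, on $\dy\mathcal{Q}$,
\begin{equation}\label{q:res}
   \sum_{|\kb|\le R}\frac{|\kb|}{|\lambda-\mu_\kb|}\lesssim\frac1{\epsilon^{4/3}R},
   \qquad\sup_{|\kb|>R}\frac{|\kb|}{|\lambda-\mu_\kb|}\lesssim\Bigl(\frac R\beta\Bigr)^{1/2}.
\end{equation}

Suppose that $\lambda\in\dy\mathcal{Q}$ is an eigenvalue of $\Lin_\tau:=\Lin_0+\tau(\Lin-\Lin_0)$, with $0\le\tau\le1$ and velocity $\ub$.
Then
\begin{equation*}
   |\lambda-\mu_\kb|\,|\ub_\kb|\le|\kb|\,|Y_\kb|,\qquad Y:=\vb_*\otimes\ub+\ub\otimes\vb_*.
\end{equation*}
The tensor $Y$ is supported in the union $\Sigma$ of the vortices, which has measure $\lesssim\epsilon^2$.
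So $|Y_\kb|\lesssim\epsilon|Y|$.
We estimate the modes $|\kb|\le R$ of $\ub$ in $L^\infty$ and the others in $L^2$.
By \eqref{q:res},
\begin{equation*}
   |Y|\lesssim\kappa\,|\ub|_{L^2(\Sigma)}
   \lesssim\kappa\Bigl[\frac{\epsilon^2}{\epsilon^{4/3}R}+\Bigl(\frac R\beta\Bigr)^{1/2}\Bigr]|Y|
   \lesssim\epsilon^{1/6}\,|Y|.
\end{equation*}
For small $\epsilon$ this forces $Y=0$ and then $\ub=0$, a contradiction.

The $\Lin_\tau$ are lower-order perturbations of $\Delta$, so their eigenvalues in $\mathcal{Q}$ stay in a bounded set.
The number of these eigenvalues is therefore independent of $\tau$.
Summing over the classes, $\Lin$ has $\gtrsim n^2/\epsilon=R^2$ eigenvalues with real part above $-2R^2$.
Their imaginary parts are $\gtrsim\epsilon^{-1/2}\kappa^2$, so they differ from the unstable ones found earlier.

The real parts of those unstable eigenvalues have sum $\gtrsim n^2\kappa^2=R^4$.
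The sum stays positive when we add $\lfloor c'R^2\rfloor$ of the new eigenvalues, if $c'$ is small.
Since $q(N)$ is at least the sum of the real parts of any $N$ eigenvalues at a steady state, $\dim_L\Attr\gtrsim R^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{t:cor}]
Theorems \ref{t:point} and \ref{t:low} give \eqref{q:thr} and the lower bound in \eqref{q:law}.
For $\beta\le\Gr^{7/6}$, the upper bound follows from \eqref{q:cft}.
For $\Gr^{7/6}\le\beta\le\Gr^{3/2}$, Lemma \ref{t:Z} gives $Z\lesssim\ell\Gr^2/\beta+\Gr\beta^{-1/4}$.
The bracket in \eqref{q:dim} is then at most a constant times
\begin{equation*}
   \frac{\ell\,\Gr}{\beta^{1/3}}\Bigl(\frac{\Gr^{1/4}}{\beta^{1/6}}+\beta^{1/48}+\frac{\beta^{1/4}}{\Gr^{1/3}}\Bigr).
\end{equation*}
In this range, the three terms in parentheses are at most $\Gr^{1/18}$, $\Gr^{1/32}$ and $\Gr^{1/24}$ respectively.
\end{proof}


\end{document}
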